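\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\CPbar}{\overline{\mathbb{C}P^2}}
\DeclareMathOperator{\Mas}{Mas}

\begin{document}

\title{Four-manifolds with multisections of genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which closed four-manifolds admit a multisection of genus two, up to connected sum with copies of $S^2\times S^2$. Those with infinite fundamental group are diffeomorphic to connected sums of copies of $S^1\times S^3$, $\CP$, $\CPbar$ and $S^2\times S^2$. The others have cyclic fundamental group. Unless its order is divisible by four, they are homeomorphic to such a sum with a spun lens space or its sibling in place of $S^1\times S^3$. For every $n$ divisible by four we construct a genus-two multisection with fundamental group $\Z/n$, even intersection form and signature $8$. Thus genus-two multisections, unlike genus-two trisections, are not standard even up to homotopy equivalence.
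\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A multisection cuts a closed four-manifold into $1$-handlebodies arranged cyclically around a central surface. The notion is due to Islambouli and Naylor \cite{IN} and extends that of a trisection \cite{GK}, which has three pieces. The genus of a trisection bounds the Betti numbers of the manifold. The genus of a multisection does not bound $b_2$, since there may be any number of pieces. It is therefore not obvious what a small genus says about the manifold.

Two classification results are known in low genus. The first concerns trisections.

\begin{theorem*}[Meier--Zupan \cite{MZ}]
A closed four-manifold with a balanced genus-two trisection is $S^2\times S^2$ or a connected sum of two manifolds, each of which is $S^1\times S^3$, $\CP$ or $\CPbar$.
\end{theorem*}

The second allows any number of pieces, and is closely tied to the work of Orlik and Raymond on torus actions \cite{OR}.

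\begin{theorem*}[Islambouli--Karimi--Lambert-Cole--Meier \cite{IKLM}]
A closed simply connected four-manifold has a genus-one multisection if and only if it is a connected sum of copies of $\CP$, $\CPbar$ and $S^2\times S^2$.
\end{theorem*}

In genus three one already finds all the elliptic surfaces $E(n)_{p,q}$ \cite{IN}. The intermediate case, genus two, is singled out in \cite{IKLM} as one about which little is known. Its special case with four pieces is posed as \cite[Problem~1.4]{ABG}, and is solved there under a bound on the complexity of the diagram.

We treat genus two with an arbitrary number of pieces. For $n\geq1$, surgery on $S^1\times S^3$ along a circle representing $n$ times a generator yields, depending on the framing, a spun lens space or its sibling (see \cite{Meier}). We call a manifold \emph{standard} if it is $\#2(S^1\times S^3)$, or if it is the connected sum of $S^1\times S^3$ or one of these surgered manifolds with any number of copies of $\CP$, $\CPbar$ and $S^2\times S^2$. Writing $U$ for the hyperbolic form of rank two, we prove the following (Theorem~\ref{thm:main}).

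\begin{theorem*}
If a closed oriented four-manifold $X$ has a genus-two multisection, then exactly one of the following holds:
\begin{enumerate}
\item $\pi_1(X)$ is infinite and $X$ is diffeomorphic to a standard manifold;
\item $\pi_1(X)$ is finite and $X$ is homeomorphic to a standard manifold;
\item $\pi_1(X)$ is cyclic of finite order $n$ divisible by four, $X$ is not spin, and its intersection form is even with signature $\sigma\neq0$.
\end{enumerate}
All standard manifolds occur. In case \emph{(3)}, every $n$ divisible by four occurs with every nonzero $\sigma\in8\Z$, and for each such $n$ there is an example with intersection form $E_8\oplus5U$.
\end{theorem*}

This gives a complete answer up to stable diffeomorphism (Corollary~\ref{cor:stable}). For instance, the Enriques surface has no genus-two multisection, however many copies of $S^2\times S^2$ are added to it. Two finer questions are left open: we do not decide whether the manifolds in case (2) can be exotic, nor which second Betti numbers occur in case (3).

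We regard a multisection as a closed walk in a graph of handlebodies. When $\pi_1(X)$ is infinite, the complex of cycles of Bestvina, Bux and Margalit \cite{BBM} reduces the walk to sequences of curves on a torus, and we split off one summand at a time. Inductions of this kind are used for torus actions and genus-one multisections in \cite{OR,IKLM}, and for singular torus fibrations in \cite{Hayano,BCK}. When $\pi_1(X)$ is finite, the restrictions come from the hyperelliptic involution. The examples in case (3) come from factoring one Dehn twist in two ways, which contribute $9$ and $1$ to the signature.

\subsection*{Organization of the paper}
Section~\ref{sec:multi} describes genus-two multisections by walks and collects what can be read off from a walk. Section~\ref{sec:class} deals in turn with infinite fundamental groups, the obstructions for finite groups and the new examples, and ends with the main theorem.

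\section{Multisections of genus two}\label{sec:multi}

This section fixes our language and recalls the facts about multisections that we need. Four-manifolds are smooth, connected and oriented. We fix a closed oriented surface $\Sigma$ of genus two. A \emph{curve} is an essential simple closed curve in $\Sigma$ up to isotopy, and an oriented curve and its homology class are given the same name. The Dehn twist $\tau_a$ acts on $H_1(\Sigma)$ by $y\mapsto y+(a\cdot y)a$.

A \emph{handlebody} is a three-dimensional handlebody $H$ with boundary $\Sigma$, up to diffeomorphism relative to $\Sigma$. Its \emph{meridians} are the curves that bound discs in it. They span a Lagrangian subgroup $L(H)\subset H_1(\Sigma)$, and Dehn twists about them fix $H$. A \emph{cut system} is a pair of disjoint curves $a,b$ with connected complement. We write $[a,b]$ for the unique handlebody in which both are meridians.

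\begin{definition}[Multisections \cite{IN}]
A \emph{genus-two multisection} of a closed four-manifold $X$ is a decomposition into cyclically ordered \emph{sectors} $X_i\cong\natural k_i(S^1\times B^3)$. The common intersection of the sectors is $\Sigma$, consecutive sectors meet in handlebodies $H_i=X_{i-1}\cap X_i$, other pairs meet only in $\Sigma$, and $\partial X_i=H_i\cup_\Sigma H_{i+1}$.
\end{definition}

One recovers $X$ by attaching the $H_i\times I$ to $\Sigma\times D^2$ and filling the boundary components with $1$-handlebodies. By Laudenbach--Po\'enaru \cite{LP}, the result does not depend on how these are glued in.

\begin{definition}[Walks]
Two handlebodies are \emph{adjacent} if they can be written as $[d,a]$ and $[d,a']$, where $a$ and $a'$ meet exactly once. A \emph{walk} of length $N$ is a sequence $W=(H_0,\dots,H_N)$ in which consecutive terms are adjacent. It is \emph{closed} if $N\geq2$ and $H_N=H_0$. A closed walk defines a multisection with all $k_i=1$, whose total space we denote by $X(W)$.
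\end{definition}

These are the thin multisections of \cite{IN}, and nothing is lost by restricting to them.

\begin{lemma}\label{lem:walks}
A closed four-manifold has a genus-two multisection if and only if it is $\#2(S^1\times S^3)$ or $X(W)$ for a closed walk $W$.
\end{lemma}

\begin{proof}
Each splitting $H_i\cup H_{i+1}$ is standard \cite{Wald}. If $k_i=1$, the two handlebodies are adjacent. If $k_i=2$, they are equal, and such repetitions can be inserted or deleted without changing $X$. If $k_i=0$, they are $[a,b]$ and $[a',b']$, where $a\cup a'$ is disjoint from $b\cup b'$ and each of these pairs meets once. Inserting $[a',b]$ between them divides the ball $X_i$ into two copies of $S^1\times B^3$. We obtain a closed walk unless all $H_i$ are equal, in which case $X=\#2(S^1\times S^3)$.
\end{proof}

\begin{remark}\label{rem:tools}
We will produce adjacent handlebodies in two ways.
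\begin{enumerate}
\item Compressing $\Sigma$ along a nonseparating curve $d$ gives a torus $\Sigma_d$. Handlebodies with meridian $d$ correspond bijectively to slopes on $\Sigma_d$, and slopes that meet once give adjacent handlebodies. In particular, a mapping class that preserves $d$ and acts trivially on $\Sigma_d$ fixes all these handlebodies.
\item A curve $e$ is \emph{primitive} in $H$ if it represents a member of a free basis of $\pi_1(H)$. This happens exactly when $e$ meets some meridian $a$ once \cite{Zie}. The boundary of a neighbourhood of $a\cup e$ then bounds a disc that cuts $H$ into two solid tori, so $H=[d,a]$ with $d$ disjoint from $e$. Hence both $H(e):=[d,e]$ and $\tau_eH=[d,\tau_ea]$ are adjacent to $H$.
\end{enumerate}
\end{remark}

\subsection{Homology and the intersection form}

Let $\Mas(L,L',L'')\in\Z$ be the Maslov index of three Lagrangians in $H_1(\Sigma;\R)$; see \cite{CLM}. It is an alternating cocycle, invariant under symplectic maps and additive under direct sums. For three lines in a symplectic plane it is $\pm1$ if they are distinct and $0$ otherwise. In our situation it has absolute value at most $1$ whenever $L'\cap L''\neq0$. Given a Lagrangian $\Lambda$, define the \emph{index} of a walk by
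\[
I_\Lambda(H_0,\dots,H_N)=\sum_{i=0}^{N-1}\Mas\big(\Lambda,L(H_i),L(H_{i+1})\big).
\]
Each step contributes $-1$, $0$ or $1$. The following facts are known \cite{GK,IK,MS}, and we recall the reasons.

\begin{lemma}\label{lem:homology}
Let $W=(H_0,\dots,H_N)$ be a closed walk, and put $X=X(W)$ and $L_i=L(H_i)$.
\begin{enumerate}
\item The group $\pi_1(X)$ is cyclic and equal to $H_1(\Sigma)/\sum L_i$, and $\chi(X)=N-2$.
\item The square of any class in $H_2(X)$ is $\pm\sum_{i<j}\ell_i\cdot\ell_j$ for some $\ell_i\in L_i$, $0\leq i<N$, with $\sum\ell_i=0$.
\item For every Lagrangian $\Lambda$ we have $\sigma(X)=\pm I_\Lambda(W)$, where the sign depends only on conventions.
\end{enumerate}
\end{lemma}

\begin{proof}
The manifold $X$ is obtained from $\Sigma\times D^2\cup\bigcup H_i\times I$ by adding $3$- and $4$-handles. So $\pi_1(X)$ is the quotient of $\pi_1(\Sigma)$ by all meridians, which is a quotient of $\pi_1(H_0\cup H_1)=\Z$. Counting handles gives $\chi(X)$.

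Any class in $H_2(X)$ is represented by the sum of $2$-chains in the $H_i$ with boundaries $\ell_i$, the products of the $\ell_i$ with arcs from $\partial D^2$ to a point $p$, and a $2$-chain in $\Sigma\times\{p\}$. Make a second copy by shifting the ends of the arcs slightly along $\partial D^2$ and moving $p$. We can arrange that, for $i\neq j$, the $i$th old arc crosses the $j$th new arc exactly when $i<j$, always with the same sign. This proves (2).

Each sector has signature zero. Gluing them in order and applying Wall's formula \cite{Wall,CLM} gives (3) for $\Lambda=L_0$. By the cocycle identity, the index of a closed walk does not depend on $\Lambda$.
\end{proof}

\subsection{Handles and connected sums}

Two local modifications of a walk have a simple effect on the total space.

\begin{lemma}\label{lem:moves}
Suppose that $[d,a],[d,e],[d,a']$ are consecutive terms of a closed walk $W$, and that the slope $e$ meets each of the slopes $a$ and $a'$ once.
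\begin{enumerate}
\item If $a$ and $a'$ meet once, deleting the middle term gives a closed walk $W'$ such that $X(W)$ is $X(W')\#\CP$ or $X(W')\#\CPbar$. The two choices $e=a\pm a'$ give the two cases.
\item If $a=a'$ and $W$ has length at least four, deleting the two steps gives a closed walk $W'$ such that $X(W)$ is obtained from $X(W')$ by surgery on a circle.
\end{enumerate}
\end{lemma}

\begin{proof}
Realise the three slopes in a one-holed torus disjoint from $d$. The union $Z$ of the two sectors is $[d,e]\times I$ with surface-framed $2$-handles attached along $a$ at one end and along $a'$ at the other. Both curves are longitudes of the solid torus with meridian $e$, so we may write $a'=a+ke$. The first $2$-handle cancels a $1$-handle, and $Z$ becomes $S^1\times B^3$ with a $2$-handle along an unknot of framing $\pm k$.

In case (1) we have $k=\pm1$, and blowing down turns $Z$ into $S^1\times B^3$. In case (2) we have $k=0$, and surgery on the resulting sphere turns $Z$ into $\natural2(S^1\times B^3)$. By \cite{LP}, the closed manifold so obtained is $X(W')$ in either case.
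\end{proof}

\begin{proposition}\label{prop:standard}
The class of manifolds $X(W)$ is closed under connected sum with $\CP$, $\CPbar$ and $S^2\times S^2$. Every standard manifold has a genus-two multisection.
\end{proposition}

\begin{proof}
Consider a step $[d,a],[d,a']$. Lemma~\ref{lem:moves}(1) lets us add $\CP$ or $\CPbar$ there. Replacing the slopes $a,a'$ by $a,a',a,a'$ replaces the sector by $S^1\times B^3$ with $2$-handles along a $0$-framed Hopf link, as in the genus-one diagram of $S^2\times S^2$ in \cite{IN}. This adds $S^2\times S^2$.

A closed walk of length two gives $S^1\times S^3$. Now let $H$ be a handlebody with $\pi_1(H)$ free on $u,v$, and choose curves $a,c$ representing the primitive elements $v$ and $u^nv$. The walk $(H(a),H,H(c),H,H(a))$ describes the double of $H\times I$ with $2$-handles along $a$ and $c$. After cancelling the first of these, we have the double of $S^1\times B^3$ with one $2$-handle, attached along a circle of winding number $n$. This double is the result of surgery on $S^1\times S^3$ along that circle. Twisting $c$ about a meridian that it meets once changes the framing by one, so both framings occur.
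\end{proof}

\section{The total spaces}\label{sec:class}

The case of an infinite fundamental group is the most rigid, so we take it first. We then restrict the signature when the group is finite, and finally construct examples showing that these restrictions cannot be improved.

\subsection{Infinite fundamental group}

Let $W$ be a closed walk with $\pi_1(X(W))\cong\Z$. The map $H_1(\Sigma)\to\Z$ is intersection with a primitive class $x$. Write the $i$th step as $[d_i,a_i],[d_i,a_i']$. Then $L(H_i)+L(H_{i+1})=d_i^\perp$ is contained in $x^\perp$, so we can orient every $d_i$ to represent $x$.

We use the complex of cycles $\mathcal B$ for the class $x$, defined in \cite[Section~2]{BBM}. Its vertices are the ways of writing $x$ as a positive combination of disjoint, homologically independent, oriented curves. An oriented multicurve which is a union of supports of vertices spans a cell, the convex hull of the vertices it supports. In genus $g$ the complex has dimension $2g-3$ and is contractible \cite[Theorem~E]{BBM}. For us it is therefore a tree.

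\begin{lemma}\label{lem:tree}
If $H_0,\dots,H_{N-1}$ are pairwise distinct, then all the curves $d_i$ are equal.
\end{lemma}

\begin{proof}
Say that an edge of $\mathcal B$ \emph{belongs} to $H$ if its multicurve consists of three nonseparating meridians of $H$. Such a multicurve contains a cut system, so an edge belongs to at most one handlebody.

Let $H$ be a handlebody with $x\in L(H)$. Each cut system of $H$ is a basis of $L(H)$, and so determines a vertex of $\mathcal B$. Two cut systems that differ by a handle slide lie in a triple $c_1,c_2,c_3$ of disjoint meridians, oriented so that $c_1+c_2+c_3=0$. The real cycles for $x$ on this triple form a line $\sum(k_j+r)c_j$, $r\in\R$. The three cut systems in the triple give the points $r=-k_j$. Between consecutive such points no coefficient changes sign, so the segment joining them is an edge belonging to $H$. Any two cut systems of $H$ are related by handle slides. Hence any two meridians of $H$ representing $x$ are joined in $\mathcal B$ by edges belonging to $H$.

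Choose an embedded path from $d_{i-1}$ to $d_i$ whose edges belong to $H_i$. Since the $H_i$ are distinct, these paths combine to a closed path which uses no edge twice. In a tree such a path is constant.
\end{proof}

\begin{proposition}\label{prop:infinite}
If $\pi_1(X(W))$ is infinite, then $X(W)$ is diffeomorphic to the connected sum of $S^1\times S^3$ with copies of $\CP$, $\CPbar$ and $S^2\times S^2$.
\end{proposition}

\begin{proof}
We use induction on the length $N$. If $N=2$, then $X(W)=S^1\times S^3$. Otherwise choose a shortest closed subwalk $(H_i,\dots,H_j)$.

Suppose that it has length two. Then $N\geq4$ and Lemma~\ref{lem:moves}(2) applies. The cyclic group $\pi_1(X(W'))$ becomes $\Z$ after the surgery, so it is $\Z$ and the circle is null-homotopic. Thus $X(W)$ is the connected sum of $X(W')$ with $S^2\times S^2$ or with $\CP\#\CPbar$.

Suppose that it has length at least three. By Lemma~\ref{lem:tree}, applied to the subwalk, all its steps use the same curve $d$. Its terms therefore form an embedded cycle in the Farey graph of $\Sigma_d$. This cycle bounds an ideal polygon triangulated by Farey triangles. If the polygon is not a single triangle, at least two of these triangles have two sides on its boundary. In either case there is a vertex other than $H_i$ whose two neighbours meet once. Lemma~\ref{lem:moves}(1) then splits off $\CP$ or $\CPbar$ and shortens the walk.
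\end{proof}

\subsection{The hyperelliptic involution}

Genus-two multisections are double branched covers, just as genus-two Heegaard splittings are \cite{BH,IKLM}. We need the following form of this statement.

\begin{lemma}\label{lem:cover}
The manifold $X(W)$ is a double cover of $S^4$ branched along a closed surface $F$. The covering involution acts on $\Sigma\times D^2$ as $\iota\times\mathrm{id}$, where $\iota$ is the hyperelliptic involution. If $F$ is disconnected, one of its components is a sphere.
\end{lemma}

\begin{proof}
Realise curves as geodesics for a hyperbolic metric on $\Sigma$. Each nonseparating curve is the preimage of an arc in $\Sigma/\iota=S^2$ joining two of the six branch points. A cut system for $H$ gives two disjoint arcs. Join the remaining two points by a third disjoint arc, and push all three into a ball. The result is a trivial tangle with double branched cover $H$. It does not depend on the third arc, so it is unchanged by handle slides and depends only on $H$.

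The tangles of adjacent handlebodies together form a two-component unlink. Divide $S^4$ into $N$ four-balls around $S^2$, place the tangles in the three-balls between them, and fill each unlink with two trivial discs. This defines $F$. Its double branched cover has a multisection with walk $W$, so it is $X(W)$.

Every component of $F$ contains a positive even number of the six points. If $F$ is disconnected, some component contains exactly two. That component has a cell structure with $2$ vertices, $N$ edges and $N$ faces, so it is a sphere.
\end{proof}

\begin{proposition}\label{prop:signature}
Suppose that $X=X(W)$ has even intersection form and fundamental group of finite order $n$. If $X$ is spin, or if $n$ is not divisible by four, then $\sigma(X)=0$.
\end{proposition}

\begin{proof}
We begin with a general observation. Let $Y$ be a double cover of a rational homology four-sphere, branched along a surface, and suppose that the covering involution preserves a spin structure. By Edmonds's theorem \cite{Edm}, the fixed set of an involution preserving an orientation and a spin structure is orientable. The branch surface is therefore orientable and has normal Euler number zero. The $G$-signature theorem gives $\sigma(Y)=0$.

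Suppose that $X$ is spin. Since $\pi_1(\Sigma)\to\pi_1(X)$ is onto, a spin structure on $X$ is determined by its restriction to $\Sigma\times D^2$. Spin structures on $\Sigma$ correspond naturally to quadratic forms on $H_1(\Sigma;\Z/2)$, on which $\iota$ acts trivially. So the involution of Lemma~\ref{lem:cover} preserves every spin structure, and $\sigma(X)=0$. This includes the case of odd $n$, where an even form implies that $X$ is spin.

It remains to treat $n\equiv2\pmod 4$. The universal cover $\widetilde X$ is spin, because $w_2(X)$ vanishes on integral classes. It covers the double cover $Y$ of $X$ with odd degree, so $Y$ is spin. This spin structure is unique, since $H^1(Y;\Z/2)=0$.

The quotient of $\pi_1(S^4\setminus F)$ by the squares of the meridians is the deck group of $\widetilde X\to S^4$. This group is dihedral of order $2n$, because the involution of $X$ has fixed points and acts on $\pi_1(X)$ by inversion. Its abelianisation $(\Z/2)^2$ equals $H_1(S^4\setminus F;\Z/2)$. Hence $F$ has two components, and $Y\to S^4$ is the associated $(\Z/2)^2$-cover.

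By Lemma~\ref{lem:cover}, one component of $F$ is a sphere. The double cover $Q$ of $S^4$ branched along this sphere alone is a $\Z/2$-homology sphere. Now $Y$ is a double cover of $Q$, branched along the preimage of the other component. The observation gives $2\sigma(X)=\sigma(Y)=0$.
\end{proof}

\subsection{Even forms of nonzero signature}

Fix $n>0$ divisible by four. Let $t,d,s,b,c$ be a chain of five curves in $\Sigma$, so that consecutive curves meet once and all other pairs are disjoint. Orient them so that
\[
t\cdot d=b\cdot c=1\qquad\text{and}\qquad s=t-c\ \text{ in } H_1(\Sigma).
\]
Let $\delta$ be the curve which separates $t\cup d$ from $b\cup c$. Define $q\colon H_1(\Sigma)\to\Q/\Z$ by
\[
q(\alpha t+\beta d+\gamma b+\varepsilon c)=\frac{\alpha}{2n}+\frac{\varepsilon+\alpha\beta+\gamma\varepsilon}{2}.
\]
Then $2q$ is the homomorphism $\alpha/n$, and
\begin{equation}\label{eq:quadratic}
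q(y+z)=q(y)+q(z)+\tfrac12\,y\cdot z.
\end{equation}

\begin{definition}[Even handlebodies]
A handlebody $H$ is \emph{even} if $q$ vanishes on $L(H)$ or, equivalently, on one cut system of $H$. A walk is \emph{even} if all its terms are.
\end{definition}

\begin{lemma}\label{lem:even}
If $W$ is an even closed walk, then $X(W)$ has even intersection form, and $I_\Lambda(W)$ is divisible by $8$.
\end{lemma}

\begin{proof}
For $\ell_i$ as in Lemma~\ref{lem:homology}(2), equation \eqref{eq:quadratic} gives $0=q(\sum\ell_i)=\frac12\sum_{i<j}\ell_i\cdot\ell_j$ in $\Q/\Z$. So the form is even. The signature of an even unimodular form is divisible by $8$.
\end{proof}

Put $P=\tau_s\tau_t^{-1}$, which fixes $t$, $s$ and $c$. For $w\in\Z$, let
\[
d_w=P^w(d),\qquad b_w=P^w(b)=\tau_s^w(b),\qquad\delta_w=P^w(\delta).
\]
In homology, $d_w=d-wc$ and $b_w=b+ws$. The curve $\delta_w$ separates $t\cup d_w$ from $b_w\cup c$.

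\begin{lemma}\label{lem:lantern}
The product of $\tau_{d_{w-1}}$, $\tau_{d_{w+1}}$ and $\tau_{\delta_w}$, in a suitable order, equals $\tau_{d_w}^2\tau_c^2$.
\end{lemma}

\begin{proof}
After conjugating by $P^w$ we may assume that $w=0$. Identify $\Sigma$ cut along $c$ with the torus $\R^2/\Z^2$ with holes at $u=(0,0)$ and $v=(0,\frac12)$. We do this so that $d=\{x_1=\frac12\}$, $s=\{x_2=\frac14\}$ and $t=\{x_2=\frac34\}$, and so that $b$ becomes the vertical segment from $u$ to $v$ across $s$. Then $\delta$ surrounds this segment and both holes, while $P$ drags $v$ once around a horizontal circle.

Cutting along $d$ as well leaves a four-holed sphere. It contains $d_1$ and $d_{-1}$: one passes to the left of $u$ and to the right of $v$, and the other does the opposite. The curves $d_1$, $d_{-1}$ and $\delta$ give the three partitions of the four holes into pairs, and any two of them meet twice. The claim is the lantern relation.
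\end{proof}

Let $G$ be the group generated by $\tau_c$ and all the $\tau_{d_w}$ and $\tau_{\delta_w}$. It fixes the Lagrangian $\Lambda=\langle c,d\rangle$ pointwise and acts trivially on $H_1(\Sigma)/\Lambda$. From now on all indices are taken with respect to this $\Lambda$.

The group $G$ also preserves the set of even handlebodies. Indeed, \eqref{eq:quadratic} gives
\begin{equation}\label{eq:twist}
q(\tau_a^{\pm1}y)=q(y)\pm(a\cdot y)\big(q(a)+\tfrac12\big).
\end{equation}
So $\tau_a$ preserves $q$ if $a$ is separating or $q(a)=\frac12$. This covers $\delta_w$, $c$, and $d_w$ for odd $w$. For even $w$ we have $q(d_w)=0$, and \eqref{eq:twist} gives $q\circ\tau_{d_w}^{\pm1}=q+\alpha/2=(1+n)q$, which vanishes wherever $q$ does.

Our base point is the even handlebody $H=[d,b]$. The next lemma is where divisibility by four is used.

\begin{lemma}\label{lem:K}
For $w=1,2,3$ there is an even handlebody $K_w$, adjacent to $H$, with a nonseparating meridian $m_w$ in the one-holed torus around $b_w\cup c$. In particular, $\delta_w$ is a meridian of $K_w$.
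\end{lemma}

\begin{proof}
Put $k_1=k_3=n$ and $k_2=n/2$. In each case $k_w$ is even and $wk_w/n$ is odd. Let $m_w=\tau_{b_w}^{k_w}(c)$. Its homology class is $wk_w\,t+k_w\,b+(1-wk_w)\,c$, so
\[
q(m_w)=\frac{wk_w}{2n}+\frac12=0.
\]

Use the disc bounded by $b$ as the base point of $H$. The loop $c$ crosses $b$ once and misses $d$, while $s$ crosses each of them once. Hence $s,c$ is a free basis of $\pi_1(H)$. The loop $b_w$ is $b$ with $w$ copies of $s$ inserted, so it represents $s^w$. Likewise $m_w$ is $c$ with $k_w$ copies of $b_w$ inserted, so it represents $cs^{wk_w}$ up to conjugacy. Thus $m_w$ is primitive in $H$.

Take $K_w=H(m_w)$. It is even, since it has a cut system consisting of $m_w$ and a meridian of $H$. Compressing the one-holed torus along $m_w$ gives a disc bounded by $\delta_w$.
\end{proof}

For $g\in G$, a \emph{$g$-walk} is an even walk from $H$ to $gH$. A $g$-walk followed by the image under $g$ of a $g'$-walk is a $gg'$-walk, and both lengths and indices add. Reversing a $g$-walk and applying $g^{-1}$ gives a $g^{-1}$-walk with the same length and the opposite index. We now construct two $\tau_{d_3}$-walks.

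\begin{lemma}\label{lem:long}
There is a $\tau_{d_3}$-walk of length $17$ and index $\pm9$.
\end{lemma}

\begin{proof}
Since $\tau_d$ fixes $H$, there is a $\tau_{d_0}$-walk of length and index zero.

The single step $(H,\tau_cH)$ is a $\tau_c$-walk. Its index is
\[
\eta=\Mas\big(\langle d,c\rangle,\langle d,b\rangle,\langle d,b-c\rangle\big)=\pm1.
\]
It is also a $\tau_{d_1}$-walk, because $d_1$ is disjoint from $d$ and has the same slope as $c$ in $\Sigma_d$.

For $w=1,2$ the twist $\tau_{\delta_w}$ fixes $K_w$, so $(H,K_w,\tau_{\delta_w}H)$ is a $\tau_{\delta_w}$-walk of length two. Its two ends have the same Lagrangian, so its index is zero.

Lemma~\ref{lem:lantern} expresses $\tau_{d_{w+1}}$ as a product of $\tau_{d_w}^2$, $\tau_c^2$, $\tau_{d_{w-1}}^{-1}$ and $\tau_{\delta_w}^{-1}$. For $w=1$ this gives a $\tau_{d_2}$-walk of length $2+2+0+2=6$ and index $4\eta$. For $w=2$ it then gives a $\tau_{d_3}$-walk of length $12+2+1+2=17$ and index $(8+2-1)\eta=9\eta$.
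\end{proof}

\begin{lemma}\label{lem:short}
There is a $\tau_{d_3}$-walk of length $5$ whose index has absolute value at most $3$.
\end{lemma}

\begin{proof}
Write $K=K_3$ and $m=m_3$. Both $(m,t)$ and $(m,d_3)$ are cut systems, and $t\cdot d_3=1$. Choose a curve $t'$ disjoint from $m$ and $t$ with homology class $t+m$, and put $R=\tau_{t'}\tau_t^{-1}$. By Remark~\ref{rem:tools}(1), both $R$ and $\tau_m$ fix every handlebody with meridian $m$.

Choose a curve $e$ that meets each of $m$ and $d_3$ once, oriented so that $m\cdot e=1$. Modulo $m$ we have $R^k(e)=e+kt$. Since $2q(t)=1/n$ and $q(m)=0$, we can choose $k$ so that $2q(R^ke)=0$. By \eqref{eq:twist}, applying $\tau_m$ changes $q(R^ke)$ by $\frac12$. So for $\rho=R^k$ or $\rho=\tau_mR^k$ we have $q(\rho e)=0$.

The curve $\rho e$ meets $m$ once, so $K'=K(\rho e)$ is an even handlebody adjacent to $K$. The curve $a=\rho d_3$ meets $\rho e$ once, so $\tau_aK'$ is adjacent to $K'$. In homology $a=d_3+km$, so $q(a)=\frac12$ and $\tau_a$ preserves $q$. Finally, $K$ and $\tau_{d_3}K$ both have meridian $m$, which gives
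\[
\tau_aK=\rho\,\tau_{d_3}\rho^{-1}K=\tau_{d_3}K.
\]
Therefore
\[
\big(H,\ K,\ K',\ \tau_aK',\ \tau_{d_3}K,\ \tau_{d_3}H\big)
\]
is an even walk. Its last step is the image of the reversed first step under $\tau_{d_3}$, so their indices cancel. Three steps remain.
\end{proof}

\begin{proposition}\label{prop:examples}
For every $n>0$ divisible by four and every integer $k\neq0$, there is a closed walk $W$ of length $22|k|$ such that $X(W)$ has fundamental group $\Z/n$, even intersection form and signature $8k$.
\end{proposition}

\begin{proof}
Follow the walk of Lemma~\ref{lem:long} and return along that of Lemma~\ref{lem:short}. This is an even closed walk of length $22$, and the absolute value of its index lies between $6$ and $12$. By Lemma~\ref{lem:even} the index is $\pm8$. Let $W$ go around this walk $|k|$ times in the appropriate direction. Then $X(W)$ has even form and signature $8k$.

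The walk contains a $G$-translate of the step $(H,\tau_cH)$, whose two Lagrangians span $\langle b,c,d\rangle$. It also contains a $G$-translate of $K_1$, which has a meridian congruent to $nt$ modulo $\langle b,c,d\rangle$. By Lemma~\ref{lem:homology}(1), $\pi_1(X(W))$ is a quotient of $\Z/n$. The homomorphism $2q$ vanishes on all Lagrangians of the walk and has image of order $n$, so this quotient is $\Z/n$ itself.
\end{proof}

\subsection{The classification}

We use the following theorem of Hambleton and Kreck \cite[Theorem~C]{HK}, whose simply connected case is due to Freedman. Closed oriented smooth four-manifolds with finite cyclic fundamental group are determined up to homeomorphism by the order of that group, the intersection form and the $w_2$-type. The $w_2$-type records whether the manifold is spin and whether its universal cover is spin. For a cyclic fundamental group every class in $H_2$ is spherical, so the universal cover is spin exactly when the form is even.

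\begin{theorem}\label{thm:main}
If a closed oriented four-manifold $X$ has a genus-two multisection, then exactly one of the following holds:
\begin{enumerate}
\item $\pi_1(X)$ is infinite and $X$ is diffeomorphic to a standard manifold;
\item $\pi_1(X)$ is finite and $X$ is homeomorphic to a standard manifold;
\item $\pi_1(X)$ is cyclic of finite order $n$ divisible by four, $X$ is not spin, and its intersection form is even with signature $\sigma\neq0$.
\end{enumerate}
All standard manifolds occur. In case \emph{(3)}, every $n$ divisible by four occurs with every nonzero $\sigma\in8\Z$, and for each such $n$ there is an example with intersection form $E_8\oplus5U$.
\end{theorem}

\begin{proof}
If $\pi_1(X)$ is infinite, (1) follows from Lemma~\ref{lem:walks} and Proposition~\ref{prop:infinite}. Otherwise $\pi_1(X)=\Z/n$ by Lemma~\ref{lem:homology}. If the form is even with nonzero signature, Proposition~\ref{prop:signature} puts us in case (3).

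In all other cases the form is diagonal or a sum of copies of $U$. This follows from the classification of indefinite unimodular forms and from Donaldson's diagonalisation theorem for definite forms, which holds for any fundamental group \cite{Don}. The two surgeries on $S^1\times S^3$ with fundamental group $\Z/n$ have $b_2=0$. Both are spin when $n$ is odd, and exactly one is spin when $n$ is even. So some standard manifold has the same fundamental group, form and $w_2$-type as $X$, and (2) follows from \cite{HK}. Cases (2) and (3) exclude each other, because a standard manifold with even form has signature zero.

The existence statements are Propositions~\ref{prop:standard} and~\ref{prop:examples}. For $k=1$ the latter gives $\chi=20$, hence $b_2=18$. An even unimodular form of rank $18$ and signature $8$ is $E_8\oplus5U$.
\end{proof}

The manifolds in case (3) carry no metric of positive scalar curvature, since their universal covers are spin with nonzero signature. They also complete the list of models needed for the stable classification.

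\begin{corollary}\label{cor:stable}
Let $M$ be a closed oriented four-manifold. Then $M\#k(S^2\times S^2)$ has a genus-two multisection for all large $k$ if and only if $\pi_1(M)$ is cyclic and at least one of the following holds:
\begin{enumerate}
\item the intersection form of $M$ is odd;
\item $\sigma(M)=0$;
\item $M$ is not spin and $\pi_1(M)$ has finite order divisible by four.
\end{enumerate}
\end{corollary}

\begin{proof}
The conditions are unaffected by adding $S^2\times S^2$, and $\#2(S^1\times S^3)$ has no such summand. So they are necessary by Theorem~\ref{thm:main}.

Conversely, if they hold, the theorem provides a manifold $X(W)$ with the same fundamental group, signature and $w_2$-type as $M$. We claim that $M$ and $X(W)$ become diffeomorphic after adding copies of $S^2\times S^2$ to each. For the group $\Z$ this is Kreck's stable classification \cite{Kreck}, since the oriented and spin bordism groups of $S^1$ in degree four are detected by the signature. For a finite group, add copies until the two forms are indefinite and of equal rank. The manifolds are then homeomorphic by \cite{HK}, and homeomorphic orientable four-manifolds are stably diffeomorphic \cite{Gompf}. Proposition~\ref{prop:standard} now finishes the proof.
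\end{proof}

\end{document}
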